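\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\Fsl}{{\mathfrak{sl}}}
\newcommand{\hh}{\hat h}
\newcommand{\sep}{{\rm sep}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\tors}{{\rm tors}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\makeatletter\let\c@equation\c@Thm\makeatother
\renewcommand{\theequation}{\theThm}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\hfill$\square$\par\medskip}

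\begin{document}

\title{The Bogomolov Property for Torsion Fields\\ of Drinfeld Modules of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a Drinfeld $A$-module of any rank over a finite separable extension $K$ of the quotient field of~$A$. We prove that, if $\phi$ has one place of supersingular reduction, its canonical height has a positive lower bound on the non-torsion points of the field generated over $K^\ab$ by all torsion points of~$\phi$. This is the analogue of a theorem of Habegger on elliptic curves over~$\BQ$. Without a supersingular place we prove the same for the field generated over $K^\ab$ by the $b$-power torsion points, for any $b\in A$ prime to the places of bad reduction. The proofs rest on a comparison of higher ramification groups with congruence subgroups that holds in every characteristic.
\end{abstract}

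\addtocounter{section}{-1}
\section{Introduction}

The canonical height $\hh$ of a Drinfeld module $\phi$ over a global function field $K$ was introduced by Denis \cite{Denis}. It vanishes precisely at the torsion points, and it takes arbitrarily small positive values at the division points of any other point. An algebraic extension $L$ of $K$ is said to have the \emph{Bogomolov property} for $\phi$ if $\hh$ has a positive lower bound on the non-torsion points in~$L$. The known estimates towards the Lehmer conjecture, for instance those of Denis \cite{Denis} and Demangos \cite{Demangos}, decay with the degree of the point, and so they do not yield this property for any infinite extension.

\medskip
David and Pacheco \cite{DavidPacheco} proved the Bogomolov property for the maximal abelian extension~$K^\ab$. For Drinfeld modules with complex multiplication, Bauch\`ere \cite{Bauchere} extended this to Galois extensions in which the fixed field of the center has bounded local degrees above some finite place. These results cover the field $K(\phi_\tors)$ generated by all torsion points when $\phi$ has complex multiplication. In general the Galois group of this field is far from abelian, and we know of no earlier result on it. The corresponding problem for elliptic curves over $\BQ$ was solved by Habegger \cite{Habegger} with the help of a supersingular prime.

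\medskip
We treat Drinfeld $A$-modules of generic characteristic and any rank, with any coefficient ring $A$, over any finite separable extension $K$ of the quotient field of~$A$. Our main result, Theorem \ref{SP:Main}, says that \emph{$K^\ab(\phi_\tors)$ has the Bogomolov property for $\phi$ as soon as $\phi$ has one place of supersingular reduction.} Nothing is assumed about the degree or the ramification of that place. Theorem \ref{SP:Tower} says that, \emph{for every $\phi$, the field $K^\ab(\phi[b^\infty])$ has the Bogomolov property whenever $\phi$ has good reduction at all places dividing~$b$.} Both strengthen the theorem of David and Pacheco in the cases where they apply.

The hypothesis of the first result holds for almost all Drinfeld $\BF_q[T]$-modules of rank two with coefficients in $\BF_q[T]$. But Poonen \cite{PoonenSS} has constructed Drinfeld modules without any supersingular place. For a general module of that kind we obtain only the second result, and the question for the full torsion field remains open. Nor do we treat inseparable base fields.

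\medskip
The outline of the argument is that of Amoroso and Dvornicich \cite{AD} and of Habegger. If a point is ramified at a place~$v$, it is $v$-adically close to a conjugate under a deep ramification group. If it is unramified and $v$ is supersingular, a Frobenius conjugate is close to a multiple of the point. In either case the product formula shows that the difference is torsion or has large height. As in \cite{Habegger}, a homothety in the Galois group removes the torsion. Over number fields, Amoroso and Terracini \cite{AT} have formulated this method for Galois representations, and Conti and Terracini \cite{CT} have combined it with Sen's theorem \cite{Sen} on ramification in $p$-adic Lie extensions.

Sen's theorem does not apply in characteristic~$p$. Moreover, a closed additive group of matrices over a completion of $A$ need not be a module over that completion, so the Lie algebra does not control normal closures. Sections \ref{RG} to \ref{NC} provide the substitutes. We bound the ramification of the torsion points from above by a different, and from below by the Weil pairing. We then show that the deep ramification groups contain elements that are uniformly far from scalars, and that the commutators of such elements generate congruence subgroups of~$\SL_r$. Section \ref{SP} contains the proofs of the two theorems, and Section \ref{Ex} gives examples.

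%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Heights}
\label{H}

Let $F$ be a global function field of characteristic $p$ with a distinguished place~$\infty$, and let $A\subset F$ be the ring of functions without poles outside~$\infty$. For non-zero $b\in A$ put $|b|:=|A/bA|$. Let $K$ be a finite separable extension of~$F$, and let $\phi$ be a Drinfeld $A$-module of rank $r\ge1$ over~$K$. Thus $\phi_b\in K[X]$ is an additive polynomial of degree $|b|^r$ with linear coefficient~$b$. We write $\phi[b]\subset K^\sep$ for its kernel, $\phi[b^\infty]$ for the union of all $\phi[b^n]$, and $\phi_\tors$ for the union of all~$\phi[b]$.

The Weil height of an element $x$ of a finite extension $M$ of $K$ is
$$h(x)\ :=\ \frac1{[M:K]}\sum_w\,[k_w:\BF_p]\cdot\max\{0,-{\rm ord}_w(x)\},$$
where $w$ runs through the places of $M$ and $k_w$ is the residue field. The \emph{canonical height} is $\hh(x):=\lim_n|b|^{-rn}h(\phi_{b^n}(x))$ for any non-constant $b\in A$. We use the following facts from \cite{Denis} and \cite{PoonenH}. The function $\hh$ is independent of $b$, is Galois invariant, and vanishes exactly on~$\phi_\tors$. There is a constant $\gamma$ such that
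\begin{equation}
\label{H:Prop}
\hh(\phi_b(x))=|b|^r\,\hh(x),\qquad \hh(x\pm y)\le\hh(x)+\hh(y),\qquad h(x)\le\hh(x)+\gamma
\end{equation}
for all $x$, $y$ and all non-zero~$b$. An isogeny multiplies canonical heights by its degree.

\begin{Def}
\label{H:Good}
A place $v\nmid\infty$ of $K$ is called \emph{good} if, after replacing $\phi$ by a $K$-isomorphic module, all $\phi_b$ with $b\ne0$ have $v$-integral coefficients and a $v$-unit as leading coefficient. Let $\Fp\subset A$ be the prime below~$v$. A good place is called \emph{supersingular} if the reduction of $\phi$ has no non-zero $\Fp$-torsion point over~$\bar k_v$.
\end{Def}

Until the end of Section \ref{NC} we fix a good place $v$ and assume that $\phi$ itself has the integrality properties in Definition~\ref{H:Good}. Let $E$ be the completion of the maximal unramified extension of~$K_v$. We fix an embedding $K^\sep\hookrightarrow E^\sep$ and let $v$ also denote the valuation on $E^\sep$ with $v(E^\times)=\BZ$. We choose a generator $a\in A$ of some positive power of $\Fp$ and set
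$$m\ :=\ v(a)\ \ge\ 1.$$
Since $\phi_a$ has integral coefficients and linear coefficient~$a$, we have
\begin{equation}
\label{H:Contract}
v(\phi_a(z))\ \ge\ \min\{v(z)+1,\ 2v(z)\}\qquad\hbox{whenever $v(z)\ge0$.}
\end{equation}

Let $\mu$ denote the Haar measure of total mass $1$ on $\Gal(K^\sep/K)$ and on its quotients. Keeping only the places above $v$ in the definition of~$h$, we see that $\int\max\{0,-v(gx)\}\,d\mu(g)\le h(x)$ for all $x\in K^\sep$. If $v(z)<0$, then $v(\phi_{a^n}(z))=|a|^{rn}v(z)$. Applying the inequality to $\phi_{a^n}(x)$ and letting $n\to\infty$ therefore gives
\begin{equation}
\label{H:Poles}
\int\max\{0,-v(gx)\}\,d\mu(g)\ \le\ \hh(x).
\end{equation}
For $y\ne0$ the product formula says that $h(y^{-1})=h(y)$, and so
\begin{equation}
\label{H:Zeros}
\int\max\{0,v(gy)\}\,d\mu(g)\ \le\ \hh(y)+\gamma.
\end{equation}

\begin{Lem}
\label{H:Gap}
For every $0<\delta\le1$ there exists $\epsilon(\delta)>0$ with the following property. If $y\in K^\sep$ satisfies $\hh(y)<\epsilon(\delta)$ and $\mu\{g\mid v(gy)\ge\delta\}\ge\delta$, then $y\in\phi[a^\infty]$.
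\end{Lem}

\begin{Proof}
Choose $k\ge0$ with $(k+1)\delta^2\ge\gamma+1$ and put $\epsilon(\delta):=|a|^{-rk}$. The point $y':=\phi_{a^k}(y)$ has $\hh(y')<1$. By (\ref{H:Contract}) we have $v(gy')\ge(k+1)\delta$ on a set of measure $\ge\delta$. If $y'$ were non-zero, (\ref{H:Zeros}) would give $(k+1)\delta^2<1+\gamma$. Hence $y'=0$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ramification groups}
\label{RG}

Let $M$ be a finite Galois extension of $E$ with group~$J$. It is totally ramified, so its valuation ring is $O_M=O_E[\beta]$ for a uniformizer~$\beta$. For $\sigma\in J$ set
$$i(\sigma)\ :=\ v(\sigma\beta-\beta)\ =\ \min_{u\in O_M}v(\sigma u-u),$$
so that $i(1)=\infty$ and $i(\sigma\sigma')\ge\min\{i(\sigma),i(\sigma')\}$. The function
$$\Phi(s)\ :=\ \sum_{\sigma\in J}\min\{i(\sigma),s\}$$
is an increasing bijection of $[0,\infty]$ onto itself. For $t\ge0$ we put
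$$J^t\ :=\ \{\sigma\in J\mid\Phi(i(\sigma))\ge t\}.$$
By \cite[Ch.$\,$IV \S3]{Serre} this is the ramification group with index $t-1$ in the upper numbering. In particular $J^0=J^1=J$, and the filtration is compatible with quotients. It therefore defines closed subgroups $I^t$ of the inertia group $I:=\Gal(E^\sep/E)$.

The next lemma is standard ramification theory. The proof of (b) uses the argument of Tate reproduced in \cite[Ch.$\,$IV Prop.$\,$3]{Serre}.

\begin{Lem}
\label{RG:Lem}
Let $t\ge1$ and $\sigma\in J^t$.
\begin{itemize}
\item[(a)] For all $u\in O_M$ we have $v(\sigma u-u)\ge1/|J^{t-1}|$.
\item[(b)] If $\lambda\in M$ is a simple root of a monic polynomial $f\in O_E[X]$ and $\sigma\lambda\ne\lambda$, then
$$t\ \le\ v(f'(\lambda))+v(\sigma\lambda-\lambda).$$
\end{itemize}
\end{Lem}

\begin{Proof}
Put $s_0:=\Phi^{-1}(t-1)$ and $s_1:=\Phi^{-1}(t)$. Only elements of $J^{t-1}$ contribute to the difference $\Phi(s_1)-\Phi(s_0)=1$, and each contributes at most~$s_1$. Thus $i(\sigma)\ge s_1\ge1/|J^{t-1}|$, which is~(a).

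For (b) let $N\subset J$ be the stabilizer of $\lambda$, and write $\lambda=P(\beta)$ with $P\in O_E[X]$. For $g\in J\smallsetminus N$ the polynomial $P(X)-g\lambda$ vanishes at the distinct points $g\nu\beta$ for $\nu\in N$. It is therefore divisible in $O_M[X]$ by $\prod_\nu(X-g\nu\beta)$. Substituting $X=\beta$ we find that
\begin{equation}
\label{RG:Coset}
\sum_{\nu\in N}i(g\nu)\ \le\ v(g\lambda-\lambda).
\end{equation}
As all roots of $f$ are integral, it follows that the elements outside $N$ contribute at most $v(f'(\lambda))$ to $\Phi(i(\sigma))$. Those in $N$ contribute
$\sum_\nu\min\{i(\nu),i(\sigma)\}\le\sum_\nu i(\sigma\nu)\le v(\sigma\lambda-\lambda)$, again by~(\ref{RG:Coset}). Since $t\le\Phi(i(\sigma))$, this proves~(b).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ramification of torsion points}
\label{RT}

Write $O:=A_\Fp$ for the completion of $A$ at~$\Fp$, and let
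$$\rho\colon\Gal(K^\sep/K)\longrightarrow\GL_r(O)$$
be the representation on the $\Fp$-adic Tate module of~$\phi$. For $n\ge1$ we set
$$\Gamma_n\ :=\ \{g\in\GL_r(O)\mid g\equiv1\bmod a^n\},\qquad I_n\ :=\ I^{(n+2)m}.$$

All torsion points of $\phi$ are integral at~$v$, and the valuations of the non-zero points of $\phi[a]$ add up to~$m$. By (\ref{H:Contract}) the map $\phi_a$ does not decrease the valuation of an integral point. Hence
\begin{equation}
\label{RT:Val}
v(\lambda)\ \le\ m\qquad\hbox{for all non-zero $\lambda\in\phi[a^\infty]$.}
\end{equation}

\begin{Prop}
\label{RT:Upper}
For all $n\ge1$ we have $\rho(I_n)\subset\Gamma_n$.
\end{Prop}

\begin{Proof}
Up to a unit, $\phi_{a^n}$ is a monic integral polynomial with derivative~$a^n$. If some element of $I_n$ moved one of its roots, Lemma \ref{RG:Lem} (b) and (\ref{RT:Val}) would give $(n+2)m\le nm+m$.
\end{Proof}

The separability of $K/F$ is used in the following lower bound.

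\begin{Prop}
\label{RT:Det}
There is an integer $c\ge1$ such that for all large $n$ the group $I_n$ contains an element $\sigma$ with $\det\rho(\sigma)\not\equiv1\bmod a^{n+c}$.
\end{Prop}

\begin{Proof}
By the Weil pairing \cite{Heiden}, the character $\det\rho$ describes the Galois action on the $\Fp$-adic Tate module of a Drinfeld $A$-module of rank one over~$K$. By Hayes \cite{Hayes}, see also \cite[Ch.$\,$7]{Goss}, that module is isomorphic over $K^\sep$ to one which is defined over an extension of $F$ unramified at $\Fp$ and has good reduction there. Let $E_0\subset E$ be the completion of the maximal unramified extension of~$F_\Fp$, and put $\tilde I:=\Gal(E^\sep/E_0)$. The formal $O$-module of the latter Drinfeld module has height one, so over $E_0$ it is a Lubin--Tate module. Thus $\det\rho$ agrees on an open subgroup of $I$ with the Lubin--Tate character $\chi\colon\tilde I\to O^\times$. By local class field theory we have $\chi(\tilde I^t)=1+\Fp^{\lceil t-1\rceil}O$ for $t>1$.

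The extension $E/E_0$ is finite separable, say of degree~$e$. For large~$t$ the group $I^t$ lies in the above open subgroup, and the transitivity of Herbrand functions gives $I^t=\tilde I^{\,t/e+d}$ with a constant~$d$. Since $aO=\Fp^{m/e}O$, it follows that
$$\det\rho(I_n)\ =\ 1+a^{n+2}\,\Fp^{\lceil d-1\rceil}O$$
for all large~$n$, which implies the proposition.
\end{Proof}

\begin{Prop}
\label{RT:NonScalar}
If $r\ge2$, there is an integer $k\ge1$ such that for all large $n$ the group $\rho(I_n)$ contains a matrix that is not scalar modulo $a^{n+k}$.
\end{Prop}

\begin{Proof}
Let $c$ be as in Proposition~\ref{RT:Det}. If $v$ is not supersingular, the $\Fp$-adic Tate module of the reduction is a non-zero free quotient of $O^r$ on which $I$ acts trivially. An element of $\rho(I)$ that is scalar modulo $a^{n+c}$ therefore lies in $\Gamma_{n+c}$, and we can take $k=c$.

Now let $v$ be supersingular. Since $r\ge2$, we can choose $k$ with
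$$k-c-1\ \ge\ \lceil k/r\rceil+m.$$
Let $n$ be large and suppose that all of $\rho(I_n)$ is scalar modulo $a^{n+k}$. By Proposition \ref{RT:Upper} the image of $I_n$ in the Galois group of $E(\phi[a^{n+k}])/E$ then has order $\le|a|^k$. By Proposition \ref{RT:Det} there exists $\sigma\in I_{n+1}\subset I^{(n+2)m+1}$ with $\rho(\sigma)\notin\Gamma_{n+c+1}$. Hence there is a point $\lambda\in\phi[a^{n+k}]$ such that $\nu:=\sigma\lambda-\lambda$ is not annihilated by $a^{k-c-1}$. On the other hand, Lemma \ref{RG:Lem} (a) shows that $v(\nu)\ge|a|^{-k}$.

As $v$ is supersingular, all coefficients of $\phi_a$ except the leading one have valuation $\ge1$. Thus
$$v(\phi_a(z))\ \ge\ \min\{v(z)+1,\ |a|^r\,v(z)\}\qquad\hbox{whenever $v(z)\ge0$.}$$
Applying $\phi_a$ to $\nu$ a total of $\lceil k/r\rceil$ times produces a point of valuation $\ge1$, and $m$ further applications produce one of valuation $\ge m+1$. By (\ref{RT:Val}) that point is zero. So $\nu$ is annihilated by $a^{k-c-1}$, a contradiction.
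\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Normal closures}
\label{NC}

In this section we assume that $\End_{\bar K}(\phi)=A$. By a theorem of Pink \cite[Thm.$\,$0.1]{PinkMT}, the image $U$ of $\rho$ is then open in $\GL_r(O)$. Fix $s\ge1$ with $\Gamma_s\subset U$. Let $\Fsl_r(O)$ denote the module of matrices of trace zero, and $E_{ij}$ the matrix units.

\begin{Lem}
\label{NC:Add}
For every $k\ge1$ there exists $l\ge1$ such that, for any $r\times r$-matrix $X$ over $O$ that is not scalar modulo~$a^k$, the additive group $S(X)$ generated by the matrices $uXu^{-1}-X$ for $u\in U$ contains $a^l\,\Fsl_r(O)$.
\end{Lem}

\begin{Proof}
The group $S(X)$ is stable under conjugation by~$U$, and it does not change when $X$ is replaced by a $U$-conjugate. Put $b:=a^s$. We may assume that $X_{ij}\notin a^{k+s}O$ for some $i\ne j$. Indeed, otherwise there are indices with $X_{ii}\not\equiv X_{jj}\bmod a^k$, and conjugation by $1+bE_{ij}$ turns the $(i,j)$-entry into
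$$X_{ij}+b(X_{jj}-X_{ii})-b^2X_{ji}\ \notin\ a^{k+s}O.$$

The formula $x^*:=(1+x)^{-1}-1$ defines an involution of~$bO$. For $x\in bO$ let $D_i(x)$ be the operator of conjugation by $1+xE_{ii}$ minus the identity. For all $j'\ne i$ it multiplies $E_{ij'}$ by $x$ and $E_{j'i}$ by~$x^*$, and it annihilates the other matrix units. Therefore $S(X)$ contains
$$Y\ :=\ D_i(b)D_j(b)X\ =\ bb^*\,(X_{ij}E_{ij}+X_{ji}E_{ji}).$$
For every $x\in bO$ it then also contains
$$\bigl(D_i(x^*)+D_i(b^*)-D_i((x+b)^*)\bigr)\,Y\ =\ f(x)\,bb^*X_{ij}\,E_{ij},$$
where $f(x):=x^*+b^*-(x+b)^*$. Here $f(0)=0$, and $f'(0)=(1+b)^{-2}-1$ is non-zero in every characteristic, because $b$ is not constant. By the inverse function theorem $f(bO)$ is a neighborhood of~$0$. Hence $S(X)$ contains $a^{l'}O\cdot E_{ij}$ for some $l'$ independent of~$X$.

It follows that $S(X)$ contains $a^{l'}\Lambda_{ij}$, where $\Lambda_{ij}$ is the $O$-module generated by the $U$-conjugates of~$E_{ij}$. As $U$ is Zariski dense in $\GL_r$, the $F_\Fp$-span of $\Lambda_{ij}$ contains all nilpotent matrices of rank one, and these span all matrices of trace zero. So each of the finitely many $\Lambda_{ij}$ is open in $\Fsl_r(O)$, and the lemma follows.
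\end{Proof}

Now set
$$L\ :=\ K^\ab(\phi_\tors),\qquad G\ :=\ \Gal(L/K).$$
Let $\Delta\triangleleft G$ be the subgroup of elements that fix $K^\ab$ and all torsion points of order prime to~$\Fp$. Since $\det\rho$ factors through $\Gal(K^\ab/K)$, the map $\rho$ embeds $\Delta$ into $\SL_r(O)$. If $\sigma\in G$ acts on the prime-to-$\Fp$ torsion through an element of~$A$, then
\begin{equation}
\label{NC:Comm}
g\sigma g^{-1}\sigma^{-1}\ \in\ \Delta\qquad\hbox{for all $g\in G$.}
\end{equation}

For any integer $t\ge0$ let $H^t$ be the closed normal subgroup of $G$ generated by the image of~$I^t$. We write $H_v:=H^0=H^1$; the fixed field of this group is unramified at all places above~$v$. As $v$ is good, $H_v$ fixes the prime-to-$\Fp$ torsion. In particular (\ref{NC:Comm}) holds for all $\sigma\in H_v$.

\begin{Prop}
\label{NC:Sandwich}
There is an integer $l\ge1$ such that for all large $n$ we have
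$$\Gamma_{n+l}\cap\SL_r(O)\ \subset\ \rho\bigl(\Delta\cap H^{(n+2)m}\bigr)\ \subset\ \Gamma_n\cap\SL_r(O).$$
\end{Prop}

\begin{Proof}
Call the middle term $C_n$. These groups are closed and form a decreasing sequence. The second inclusion follows from Proposition~\ref{RT:Upper}, because $\Gamma_n$ is normal in $\GL_r(O)$. For the first we may assume that $r\ge2$.

Take $k$ from Proposition \ref{RT:NonScalar} and then $l$ from Lemma~\ref{NC:Add}, and let $n>l$ be large. Choose $\sigma\in I_n$ such that $\rho(\sigma)=1+a^nX$ with $X$ not scalar modulo~$a^k$. By (\ref{NC:Comm}), for any $u\in U$ the group $C_n$ contains
$$u\rho(\sigma)u^{-1}\rho(\sigma)^{-1}\ \equiv\ 1+a^n(uXu^{-1}-X)\ \bmod a^{2n}.$$
The map $1+a^nY\mapsto Y\bmod a^n$ is a homomorphism on $\Gamma_n$ with kernel $\Gamma_{2n}$. Thus Lemma \ref{NC:Add} shows that $C_n\Gamma_{2n}$ contains $1+a^{n+l}\Fsl_r(O)$. Every element of $\Gamma_{n+l}\cap\SL_r(O)$ is congruent modulo $a^{2n}$ to a matrix of that form. As $2n\ge n+l+1$, we deduce that
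$$\Gamma_{n+l}\cap\SL_r(O)\ \subset\ C_n\cdot\bigl(\Gamma_{n+l+1}\cap\SL_r(O)\bigr).$$
The same holds with $n+1$, $n+2,\ldots$ in place of~$n$. Since $C_n$ is closed and contains all later terms of the sequence, the first inclusion follows.
\end{Proof}

\begin{Prop}
\label{NC:Index}
\begin{itemize}
\item[(a)] The group $\rho(\Delta\cap H_v)$ is open in $\SL_r(O)$.
\item[(b)] There is an integer $B$ such that $[H^{t-1}:H^{t+1}]\le B$ for all integers $t\ge1$.
\end{itemize}
\end{Prop}

\begin{Proof}
By Proposition \ref{NC:Sandwich} every $\rho(\Delta\cap H^t)$ is open in $\SL_r(O)$, which includes~(a).

The kernel of $H^t\to\Gal(K^\ab/K)$ is $\Delta\cap H^t$. Its image is the image of~$I^t$, which by local class field theory is the image of the group of units of level $\max\{0,t-1\}$ in~$K_v$. Hence
$$[H^{t-1}:H^{t+1}]\ \le\ |k_v|^2\cdot[\Delta\cap H^{t-1}:\Delta\cap H^{t+1}].$$
The last index is finite for every~$t$. For large $t$ put $n:=\lfloor(t-1)/m\rfloor-2$, so that $(n+2)m\le t-1$ and $t+1\le(n+5)m$. Proposition \ref{NC:Sandwich} then bounds that index by $[\Gamma_n:\Gamma_{n+3+l}]=|a|^{(3+l)r^2}$.
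\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small points}
\label{SP}

In the two theorems below, $\phi$ is any Drinfeld $A$-module over a finite separable extension $K$ of~$F$, as in Section~\ref{H}. There is no condition on its endomorphisms.

\begin{Thm}
\label{SP:Main}
If $\phi$ has a supersingular place, there exists $\epsilon>0$ such that $\hh(x)\ge\epsilon$ for all non-torsion points $x\in K^\ab(\phi_\tors)$.
\end{Thm}

\begin{Thm}
\label{SP:Tower}
Let $b\in A$ be non-zero, and assume that all places of $K$ dividing $b$ are good. Then there exists $\epsilon>0$ such that $\hh(x)\ge\epsilon$ for all non-torsion points $x\in K^\ab(\phi[b^\infty])$.
\end{Thm}

We first remove the extra endomorphisms, and then the ramification.

\begin{Lem}
\label{SP:Red}
It suffices to prove both theorems when $\End_{\bar K}(\phi)=A$.
\end{Lem}

\begin{Proof}
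The ring $\End_{\bar K}(\phi)$ is an order in a finite extension $F'$ of $F$ with a single place above~$\infty$. Let $A'$ be the integral closure of $A$ in~$F'$. By \cite[\S4.7]{Goss} there exist a Drinfeld $A'$-module $\phi'$ with $\End_{\bar K}(\phi')=A'$ and isogenies $u\colon\phi\to\phi'|A$ and $u'\colon\phi'|A\to\phi$, all defined over a finite separable extension $K'$ of~$K$. The derivative of $\phi'$ embeds $F'$ into~$K'$, and $K'/F'$ is separable because $K'/F$ is.

Every place of $K'$ above a good place of $\phi$ is good for~$\phi'$. To see this, take $\phi$ as in Definition \ref{H:Good} and rescale $\phi'$ so that $u$ is monic. The roots of $u$ are torsion points, so $u$ has integral coefficients. For non-zero $c\in A$ the equation $\phi'_c\circ u=u\circ\phi_c$ then shows that $\phi'_c$ has integral coefficients and a unit as leading coefficient. Homomorphisms of Drinfeld modules extend over a normal base \cite[Prop.$\,$3.7]{PinkSat}, so $\phi'_{c'}$ has integral coefficients for all $c'\in A'$. If $c'\ne0$, its leading coefficient is a unit, because $c'$ divides a non-zero element of~$A$. Comparing separable degrees in the reduction of the same equation shows that places above a supersingular place are supersingular for~$\phi'$.

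Finally, $u'$ maps $\phi'[b^\infty]$ onto $\phi[b^\infty]$ for all non-zero $b\in A$, and $K^\ab\subset K'^{\,\ab}$. So each of the fields in the theorems lies in the corresponding field for $\phi'$ over~$K'$. As $u$ is defined over $K'$ and multiplies canonical heights by $\deg u$, the assertions for $\phi'$ imply those for~$\phi$.
\end{Proof}

For the rest of this section we assume that $\End_{\bar K}(\phi)=A$. For a given good place $v$ we use the notation of the preceding sections.

\begin{Prop}
\label{SP:Descent}
For every good place $v$ there exist $\epsilon_v>0$ and $C_v\ge1$ with the following property. For any $x\in L$ with $\hh(x)<\epsilon_v$, the $A$-module generated by the conjugates of $x$ contains a point $x'$ which is fixed by $H_v$ and satisfies
$$\hh(x)\ \le\ \hh(x')\ \le\ C_v\,\hh(x).$$
\end{Prop}

\begin{Proof}
The non-constant element $c:=1+a^s\in A$, viewed as a scalar matrix, lies in~$U$. Choose $z\in G$ with $\rho(z)=c$. By (\ref{NC:Comm}) the commutator of $z$ with any element of $H_v$ lies in $\Delta\cap\ker\rho=1$. Thus $z$ centralizes~$H_v$. Consider the $A$-linear map
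$$\Theta\colon L\to L,\qquad x\mapsto z(x)-\phi_c(x).$$
It annihilates $\phi[a^\infty]$ and preserves the prime-to-$\Fp$ torsion. With $C_v:=|c|^r+1$, the relations (\ref{H:Prop}) give
\begin{equation}
\label{SP:Theta}
\hh(x)\ \le\ (|c|^r-1)\,\hh(x)\ \le\ \hh(\Theta x)\ \le\ C_v\,\hh(x)
\end{equation}
for all $x\in L$. Take $B$ from Proposition~\ref{NC:Index}, put $\delta:=1/(2B)$, and set
$$\epsilon_v\ :=\ \frac{\min\{\delta^2,\ \epsilon(\delta)\}}{2C_v}$$
with $\epsilon(\delta)$ from Lemma~\ref{H:Gap}. We claim that $x':=\Theta x$ is fixed by $H_v$ whenever $\hh(x)<\epsilon_v$.

Suppose not. Let $M$ be the Galois closure of $K(x')$ over~$K$. For large $t$ the group $I^t$, and hence~$H^t$, acts trivially on~$M$. So there is an integer $t\ge1$ such that $H^{t+1}$ fixes $x'$ but $H^t$ does not. Being normal, $H^{t+1}$ acts trivially on~$M$. The image of $H^{t-1}$ in $\Gal(M/K)$ therefore has order $\le B$. By the definition of~$H^t$, there exist $\sigma\in I^t$ and a $G$-conjugate $\sigma'$ of its image in $G$ such that
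$$y\ :=\ \sigma'x'-x'\ \ne\ 0.$$

By Lemma \ref{RG:Lem} (a), applied to $ME/E$, we have $v(\sigma u-u)\ge2\delta$ for all $u\in M$ with $v(u)\ge0$. If $v(u)<0$, the identity $\sigma u-u=u\cdot\sigma u\cdot(u^{-1}-\sigma u^{-1})$ gives $v(\sigma u-u)\ge2\delta+2v(u)$. Together,
\begin{equation}
\label{SP:Close}
v(\sigma u-u)\ \ge\ \delta\qquad\hbox{for all $u\in M$ with $v(u)\ge-\delta/2$.}
\end{equation}
The conjugacy class of $\sigma$ in $\Gal(M/K)$ has at most $B$ elements. Hence the set of $g\in G$ for which $g\sigma'$ and $\sigma g$ agree on $M$ has measure $\ge2\delta$. For these $g$ we have $gy=\sigma(gx')-gx'$. Since $\hh(x')<\delta^2/2$, the inequality (\ref{H:Poles}) shows that $v(gx')<-\delta/2$ only on a set of measure $\le\delta$. By (\ref{SP:Close}) we therefore have $v(gy)\ge\delta$ on a set of measure $\ge\delta$. As $\hh(y)\le2\hh(x')<\epsilon(\delta)$, Lemma \ref{H:Gap} implies that $y\in\phi[a^\infty]$.

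But $z$ commutes with~$\sigma'$, so $y=\Theta(\sigma'x-x)$. By (\ref{SP:Theta}) the point $\sigma'x-x$ is torsion, and so its image $y$ under $\Theta$ has order prime to~$\Fp$. Thus $y=0$, a contradiction.
\end{Proof}

\begin{Proofof}{Theorem \ref{SP:Main}}
Let $v$ be a supersingular place. Then the reduction of $\phi_a$ is a monomial with coefficient in the finite group~$k_v^\times$. For any sufficiently divisible $j\ge1$ the number $Q:=|a|^{rj}$ is therefore a power of $|k_v|$, and
\begin{equation}
\label{SP:Frob}
\phi_{a^j}(X)\ \equiv\ X^Q\ \bmod v.
\end{equation}
Let $\sigma\in G$ be an element of the decomposition group at $v$ that induces the $Q$-th power map on the residue field. Reduction is injective on the prime-to-$\Fp$ torsion, so $\sigma$ acts on that torsion through~$a^j$.

By Proposition \ref{NC:Index} (a) there exists $n$ with $\Gamma_n\cap\SL_r(O)\subset\rho(\Delta\cap H_v)$. After replacing $\sigma$ by a power and $j$ by the corresponding multiple, we may assume that $\rho(\sigma)\in\Gamma_n$. By (\ref{NC:Comm}) every commutator $g\sigma g^{-1}\sigma^{-1}$ lies in~$\Delta$, and its image under $\rho$ lies in $\Gamma_n\cap\SL_r(O)$. Since $\rho$ is injective on~$\Delta$, it belongs to~$H_v$. Thus $\sigma$ is central in $G/H_v$.

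Now consider $x\in L$ with $\hh(x)<\epsilon_v$, and so small that the point $x'$ from Proposition \ref{SP:Descent} satisfies $(Q+1)\,\hh(x')<\min\{\frac12,\epsilon(\frac12)\}$. We must show that $x$ is torsion. Put
$$y\ :=\ \sigma x'-\phi_{a^j}(x').$$
Then $gy=\sigma(gx')-\phi_{a^j}(gx')$ for all $g\in G$. All these points lie in the fixed field of~$H_v$, whose value group is~$\BZ$. By (\ref{H:Poles}) the set of $g$ with $v(gx')<0$ thus has measure $\le\hh(x')<\frac12$. For all other $g$ the congruence (\ref{SP:Frob}) gives $v(gy)>0$, and hence $v(gy)\ge1$. Since $\hh(y)\le(Q+1)\,\hh(x')$, Lemma \ref{H:Gap} shows that $y$ is torsion. Therefore
$$\hh(x')\ =\ \hh(\sigma x')\ =\ \hh(\phi_{a^j}(x'))\ =\ Q\cdot\hh(x').$$
It follows that $\hh(x)\le\hh(x')=0$.
\end{Proofof}

\begin{Proofof}{Theorem \ref{SP:Tower}}
Put $L_b:=K^\ab(\phi[b^\infty])$. Let $\Fp_1,\ldots,\Fp_k$ be the primes of $A$ dividing~$b$, and choose a place $v_i$ of $K$ above each~$\Fp_i$. Let $L_0\subset L_b$ be the subfield fixed by all the groups~$H_{v_i}$. The group $\Gal(L_b/K^\ab)$ embeds into $\prod_i\SL_r(A_{\Fp_i})$. By Proposition \ref{NC:Index} (a), the image of $H_{v_i}$ in $\Gal(L_b/K)$ contains an open subgroup of the $i$-th factor. Hence $L_0K^\ab$ is finite over~$K^\ab$, and so $L_0\subset K_1^\ab$ for some finite extension $K_1$ of~$K$.

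The theorem of David and Pacheco \cite{DavidPacheco} states that, for any Drinfeld $\BF_q[T]$-module of generic characteristic over a finite extension $K_1$ of $\BF_q(T)$, the canonical height has a positive lower bound on the non-torsion points of~$K_1^\ab$. It applies to~$\phi$, because restricting $\phi$ to a polynomial subring of $A$ changes neither $\hh$ nor the torsion points. So we have a lower bound $\epsilon_0>0$ on the non-torsion points of~$L_0$.

Let $x\in L_b$ be a non-torsion point, and put $C:=\prod_iC_{v_i}$. If $C\,\hh(x)<\epsilon_{v_i}$ for all~$i$, we can apply Proposition \ref{SP:Descent} successively at $v_1,\ldots,v_k$. Each step stays inside~$L_b$. It also preserves the invariance obtained in the earlier steps, because the groups $H_{v_i}$ are normal. We arrive at a non-torsion point of $L_0$ of height $\le C\,\hh(x)$, so that $C\,\hh(x)\ge\epsilon_0$. In all cases we conclude that $\hh(x)\ge C^{-1}\min\{\epsilon_0,\epsilon_{v_1},\ldots,\epsilon_{v_k}\}$.
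\end{Proofof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The special case $\BF_q[T]$}
\label{Ex}

Let $A=\BF_q[T]$ and $K=\BF_q(T)$, and let $\phi$ be given by
$$\phi_T(X)\ =\ TX+g_1X^q+\ldots+g_rX^{q^r}$$
with $g_i\in A$ and $g_r\ne0$.

\begin{Prop}
\label{Ex:Crit}
Assume that some prime $P\in A$ of degree prime to $r$ divides $g_1,\ldots,g_{r-1}$ but not~$g_r$. Then $K^\ab(\phi_\tors)$ has the Bogomolov property for~$\phi$.
\end{Prop}

\begin{Proof}
The place $P$ is good, and every exponent occurring in the reduction of $\phi_P$ is a power of~$q^r$. The lowest exponent is $q^{\eta\deg P}$, where $1\le\eta\le r$ is the height of the reduction. Thus $r$ divides $\eta\deg P$, and so $\eta=r$. The place is therefore supersingular, and Theorem \ref{SP:Main} applies.
\end{Proof}

Taking $P=T$ shows that this covers a positive proportion of all tuples $(g_1,\ldots,g_r)$ in every rank. In rank two we can say more.

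\begin{Thm}
\label{Ex:AlmostAll}
Let $r=2$. Among the pairs $(g_1,g_2)$ of polynomials of degree $\le n$ with $g_2\ne0$, the proportion of those for which $K^\ab(\phi_\tors)$ has the Bogomolov property for $\phi$ tends to $1$ as $n\to\infty$.
\end{Thm}

\begin{Proof}
Let $\Sigma$ be a finite set of monic primes of odd degree. By the Chinese remainder theorem, the proportion of pairs for which no $P\in\Sigma$ satisfies the condition in Proposition \ref{Ex:Crit} tends to
$$\prod_{P\in\Sigma}\bigl(1-|P|^{-1}+|P|^{-2}\bigr).$$
This product can be made arbitrarily small, because the sum of $|P|^{-1}$ over the primes of odd degree diverges.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
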